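\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\SSS{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\fin{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}{Remark}[section]

\begin{document}

\title{A short proof of the ultra-analytic effect\\
for the Landau equation with Maxwellian molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morimoto and Xu proved that weak solutions of the spatially homogeneous
Landau equation with Maxwellian molecules are ultra-analytic at positive
times. We deduce this from a first order differential inequality for the
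mean of $|\hat f|^2$ over a sphere. No regularization or commutator
estimate is needed, and the resulting bound is an equality for radial
solutions. We also give short proofs of their two theorems on linear
inhomogeneous equations, and correct the growth factor in their nonlinear
estimate.
\end{abstract}

\noindent Key words: Landau equation, Fokker--Planck equation,
ultra-analytic smoothing, spherical means.

\smallskip
\noindent AMS Classification: 35B65, 35Q20, 35Q84, 82C40.

\section{Introduction}\label{s1}

The smoothing effect of the heat equation can be read one frequency at a
time: the function $|\hat u(t,\xi)|^2$ solves an ordinary differential
equation, and acquires the factor $e^{-2t|\xi|^2}$. We show that the Landau
equation with Maxwellian molecules can be treated in the same way, one
sphere of frequencies at a time. Throughout, $\|\cdot\|$ is the $L^2$ norm,
$\la v\ra=(1+|v|^2)^{1/2}$, $L^1_l=\{f;\ \la v\ra^lf\in L^1\}$ and
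$\hat f(\xi)=\int e^{-iv\cdot\xi}f\,dv$.

\begin{defi}
Let $s>0$. A smooth function $f$ belongs to $\cA^s(\RR^n)$ if, for some
$C>0$, one has $\|\partial^\alpha f\|\le C^{|\alpha|+1}(\alpha!)^s$ whenever
$|\alpha|$ is large enough. Such a function is analytic if $s=1$, and is
called ultra-analytic if $s<1$.
\end{defi}

By Plancherel's formula and the exponential series,
$e^{c(-\Delta)^{1/(2s)}}f\in L^2$ with $c>0$ implies $f\in\cA^s$.

Let $d\ge2$ and $a(v)=|v|^2I-v\otimes v$. The spatially homogeneous Landau
equation with Maxwellian molecules is
\begin{equation}\label{landau}
f_t=\nabla_v\cdot\big(\bar a\,\nabla_vf-\bar b\,f\big),\qquad
f|_{t=0}=f_0,\qquad v\in\RR^d,
\end{equation}
where $\bar a=a\star f$, $\bar b=({\rm div}\,a)\star f$ and
${\rm div}\,a=-(d-1)v$. Weak solutions are solutions in the sense of
distributions, and we always take the representative which is weakly
continuous in $t$. For $f_0\ge0$ with mass $M=\int f_0>0$ and mean velocity
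$V=M^{-1}\int vf_0$, put
$$
\kappa=(d-1)M,\qquad
\lambda=\min_{|e|=1}\int_{\RR^d}\big(a(v-V)e\cdot e\big)f_0(v)\,dv .
$$
Since $a(v-V)e\cdot e$ vanishes only on a line, $\lambda>0$. The following
is the main theorem of Morimoto and Xu \cite[Theorem 1.1]{MX}, with explicit
constants.

\begin{theo}\label{th1}
Let $0<T\le+\infty$, and let $f_0\in L^2\cap L^1_2(\RR^d)$ have positive
mass. Let $f\ge0$ be a weak solution of \eqref{landau} in
$L^\infty(]0,T[;L^2\cap L^1_2)$. Then for $0<t<T$ we have
$f(t)\in\cA^{1/2}(\RR^d)$ and
\begin{equation}\label{main}
\|e^{-\sigma(t)\Delta_v}f(t)\|\le e^{\frac d2\kappa t}\|f_0\|,\qquad
\sigma(t)=\frac{\lambda}{2\kappa}\big(1-e^{-2\kappa t}\big).
\end{equation}
For $0<t\le T_0<T$, one may replace $\sigma(t)$ by $c_0t$, where
$c_0=\sigma(T_0)/T_0$.
\end{theo}

The estimate is printed in \cite{MX} as follows: for each $T_0<T$ there is
$c_0>0$ with
\begin{equation}\label{printed}
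\|e^{-c_0t\Delta_v}f(t)\|\le e^{\frac d2t}\|f_0\|,\qquad 0<t\le T_0 .
\end{equation}
The proof there takes $M=1$ and uses $\bar b=-v$, which amounts to
$\kappa=1$. For those coefficients Section \ref{s2} gives exactly
\eqref{printed}. However, the drift in \eqref{landau} is
$\bar b=-\kappa(v-V)$, and the factor $\kappa$ cannot simply be dropped. The
next proposition recovers \eqref{printed}, for unit mass, in every dimension
where it is true. It is not used in the proofs of the theorems.

\begin{prop}\label{pr1}
{\rm(i)} If $M=1$ and $2\le d\le5$, the solutions in Theorem \ref{th1}
satisfy \eqref{printed}.

\noindent{\rm(ii)} If $M=1$ and $d\ge6$, or if $d\ge2$ and $M$ is large,
there are positive solutions for which \eqref{printed} fails even with
$c_0=0$.
\end{prop}

Two linear inhomogeneous problems on $\RR^{2d}_{x,v}$ are also studied in
\cite{MX}. The first is the Fokker--Planck equation
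\begin{equation}\label{FP}
f_t+v\cdot\nabla_xf=\nabla_v\cdot(\nabla_vf+vf),\qquad f|_{t=0}=f_0 .
\end{equation}

\begin{theo}\label{th2}
Let $f_0\in L^2\cap L^1_1(\RR^{2d})$, and let
$f\in L^\infty(]0,T[;L^2\cap L^1_1)$ be a weak solution of \eqref{FP}. Then
for $0<t\le T_0<T$ we have $f(t)\in\cA^{1/2}(\RR^{2d})$ and
$$
\|e^{-c_0(t\Delta_v+t^3\Delta_x)}f(t)\|\le e^{\frac d2t}\|f_0\|,\qquad
c_0=\frac1{16(1+T_0)^3}.
$$
\end{theo}

The second is the linear Landau model
\begin{equation}\label{LL}
g_t+v\cdot\nabla_xg=\nabla_v\cdot\big((a(v)+\kappa I)\nabla_vg+\kappa vg\big),
\qquad g|_{t=0}=g_0,
\end{equation}
in which we allow any constant $\kappa\ge1$. Freezing the coefficients of
\eqref{landau} at the standard Maxwellian gives $\kappa=d-1$, while the
coefficients displayed in \cite{MX} correspond to $\kappa=1$.

\begin{theo}\label{th3}
Let $g_0\in L^2\cap L^1_2(\RR^{2d})$, and let
$g\in L^\infty(]0,T[;L^2\cap L^1_2)$ be a weak solution of \eqref{LL}. Then
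for $0<t\le T_0<T$ we have $g(t)\in\cA^1(\RR^{2d})$ and
$$
\|e^{c_0(t(-\Delta_v)^{1/2}+t^2(-\Delta_x)^{1/2})}g(t)\|
\le e^{\frac{d\kappa+1}2t}\|g_0\|,\qquad
c_0=\frac1{64\,(1+(\kappa+2d)T_0)} .
$$
\end{theo}

The Maxwellian case has been studied by several methods. The use of the
Fourier transform for Maxwellian molecules goes back to Bobylev \cite{Bo}.
Villani \cite{Vi} reduced \eqref{landau} to a Fokker--Planck equation with an
added spherical Laplacian, and proved existence, uniqueness and $C^\infty$
smoothing. Proposition \ref{pr21} below is his reduction, and we include its
proof. Morimoto and Xu \cite{MX} apply the energy method with a regularized
Gaussian multiplier, and check in polar coordinates that its commutator with
the diffusion contributes nothing. Close to equilibrium, Morimoto,
Pravda-Starov and Xu \cite{MPX} obtain Gelfand--Shilov smoothing by Hermite
expansions. Delarue, Menozzi and Nualart \cite{DMN} represent the solution
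by kernels which are Gaussian conditionally on a Brownian rotation. Combined
with uniqueness, their formula offers a probabilistic route to bounds like
\eqref{main}. For analytic smoothing with hard potentials see \cite{CLX},
and for the nonlinear inhomogeneous equation see \cite{MX2}.

Our proof rests on the same rotational symmetry as \cite{Vi,MX,DMN}. The
simplification comes from the fact that finite energy makes $\hat f$ a $C^2$
function of $\xi$. The transformed equation therefore holds pointwise, and
the energy estimate can be made on a single sphere, where all integrals are
finite. The Gaussian weight enters only after this estimate has been
integrated in time. This removes from the proof in \cite{MX} the regularized
multiplier, both commutator computations, the absorption of error terms and
the passage to the limit. Sections \ref{s2}--\ref{s4} rely on no result from
the works just cited, and in particular on no uniqueness theorem.
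Proposition \ref{pr1} is proved in Section \ref{s5}.

\section{The spatially homogeneous Landau equation}\label{s2}

This section contains the whole proof of Theorem \ref{th1}. After a
translation in $v$ we may assume $V=0$. Set
$$
\Lambda=\nabla\cdot\big(a(v)\nabla\big)=\sum_{j<k}\Omega_{jk}^2,\qquad
\Omega_{jk}=v_j\partial_k-v_k\partial_j .
$$
The vector fields $\Omega_{jk}$ generate rotations. Hence they commute with
the Fourier transform, and they are skew-symmetric in $L^2$ of each sphere
centered at the origin.

\begin{prop}\label{pr21}
The matrix $B(t)=\int a(v)f(t,v)\,dv$ satisfies $B(t)\ge\lambda I$, and
\begin{equation}\label{lin}
f_t=M\Lambda f+\nabla\cdot\big(B(t)\nabla f+\kappa vf\big).
\end{equation}
\end{prop}

\noindent{\bf Proof:} For $\varphi\in C_c^\infty(\RR^d)$, the weak form of
\eqref{landau} reads
$$
\int f(t)\varphi\,dv=\int f_0\varphi\,dv+\int_0^t\!\!\int
f\,\big(\bar a:\nabla^2\varphi+2\bar b\cdot\nabla\varphi\big)\,dv\,ds .
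$$
Here $|\bar a|\le C\la v\ra^2$ and $|\bar b|\le C\la v\ra$. A cutoff
$\chi(v/R)$ and dominated convergence thus extend the identity to
polynomials $\varphi$ of degree at most two. The choices $\varphi=1,v_j$
show that mass and momentum are conserved, because
$\iint(v-w)f(v)f(w)\,dv\,dw=0$. Expanding the convolutions now gives
$\bar a=Ma(v)+B(t)$ and $\bar b=-\kappa v$, which is \eqref{lin}.

Let $P(t)=\int v\otimes v\,f\,dv$, so that $B=(\tr P)I-P$. The choice
$\varphi=v_jv_k$ gives
$$
P'=4MB-4\kappa P=4M\big((\tr P)I-dP\big).
$$
Thus $\tr P$ is constant, and
$$
B(t)=e^{-4dMt}B(0)+\big(1-e^{-4dMt}\big)\frac{\tr B(0)}d\,I\ \ge\ \lambda I,
$$
since $\lambda$ is the least eigenvalue of $B(0)$. \fin

The next step concerns the linear equation \eqref{lin} only, and uses no
relation between the positive constants $M$ and $\kappa$.

\begin{prop}\label{pr22}
The function $m(t,r)=\int_{\SSS^{d-1}}|\hat f(t,r\omega)|^2d\omega$
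satisfies
\begin{equation}\label{sph}
m(t,r)\le e^{-2\sigma(t)r^2}\,m(0,e^{-\kappa t}r),\qquad 0\le t<T,\quad r>0 .
\end{equation}
\end{prop}

\noindent{\bf Proof:} Since $f$ is bounded in $L^1_2$, the function
$u=\hat f$ is $C^2$ in $\xi$, with derivatives up to order two bounded
uniformly in $(t,\xi)$. The Fourier transform of \eqref{lin} is
\begin{equation}\label{four}
u_t+\kappa\,\xi\cdot\nabla_\xi u=M\Lambda u-(B(t)\xi\cdot\xi)\,u .
\end{equation}
So $u_t$ is locally bounded, $u$ and $m$ are locally Lipschitz, and
\eqref{four} holds almost everywhere. Multiply it by $2\bar u$, take the
real part, and integrate over the sphere $\xi=r\omega$. Since
$\int\bar u\,\Lambda u\,d\omega=-\sum_{j<k}\int|\Omega_{jk}u|^2d\omega\le0$,
we get for almost every $(t,r)$
\begin{equation}\label{key}
m_t+\kappa r\,m_r\le-2\int_{\SSS^{d-1}}(B(t)\xi\cdot\xi)\,|u|^2d\omega
\le-2\lambda r^2m .
\end{equation}
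Integrate along the curve $s\mapsto(s,re^{\kappa(s-t)})$, $0\le s\le t$. As
$\lambda\int_0^te^{2\kappa(s-t)}ds=\sigma(t)$, this gives \eqref{sph} for
almost every $r$, and then for every $r$ by continuity. \fin

\noindent{\bf End of proof of Theorem \ref{th1}:} Multiplying \eqref{sph} by
$e^{2\sigma(t)r^2}r^{d-1}$ and integrating in $r$, we find
$$
\int_{\RR^d}e^{2\sigma(t)|\xi|^2}|\hat f(t,\xi)|^2d\xi
\le\int_{\RR^d}|\hat f_0(e^{-\kappa t}\xi)|^2d\xi
=e^{d\kappa t}\|\hat f_0\|^2 .
$$
This is \eqref{main}, and it implies $f(t)\in\cA^{1/2}$. By concavity,
$\sigma(t)\ge t\sigma(T_0)/T_0$ on $[0,T_0]$. \fin

\begin{rema}
For a radial solution, $\Lambda u=0$ and $B=\lambda I$, so \eqref{main} is
an equality. Note also that the $L^2$ hypothesis was used only in the last
step. Since $m(0,r)\le|\SSS^{d-1}|M^2$, estimate \eqref{sph} gives
$f(t)\in\cA^{1/2}$ for every nonnegative weak solution in
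$L^\infty(]0,T[;L^1_2)$.
\end{rema}

\section{The linear Fokker--Planck equation}\label{s3}

The explicit solution of \eqref{FP} is written down in
\cite[Section 3]{MX}, but the uniform estimate is proved there by a separate
commutator argument. We obtain it from the formula itself. Let $(\eta,\xi)$
be dual to $(x,v)$. We shall use
\begin{equation}\label{quad}
\int_0^t|\xi+s\eta|^2ds=t|\xi|^2+t^2\xi\cdot\eta+\frac{t^3}3|\eta|^2
\ge\frac1{16}\big(t|\xi|^2+t^3|\eta|^2\big),
\end{equation}
which holds because $(1-\frac1{16})(\frac13-\frac1{16})\ge\frac14$.

\medskip
\noindent{\bf Proof of Theorem \ref{th2}:} The bound in $L^1_1$ and a cutoff
allow us to test \eqref{FP} against $e^{-i(x\cdot\eta+v\cdot\xi)}$. For each
$\eta$, the function $u=\hat f$ is therefore locally Lipschitz in $(t,\xi)$
and solves $u_t+(\xi-\eta)\cdot\nabla_\xi u=-|\xi|^2u$. Integration along
characteristics gives
$$
\hat f(t,\eta,\xi)=\exp\Big(-\int_0^t|\xi_s|^2ds\Big)\hat f_0(\eta,\xi_t),
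\qquad\xi_s=e^{-s}\xi+(1-e^{-s})\eta .
$$
Substitute $\tau=e^s-1$. For $t\le T_0$, \eqref{quad} yields
$$
\int_0^t|\xi_s|^2ds=\int_0^{e^t-1}\frac{|\xi+\tau\eta|^2}{(1+\tau)^3}\,d\tau
\ge\int_0^t\frac{|\xi+\tau\eta|^2}{(1+T_0)^3}\,d\tau
\ge c_0\big(t|\xi|^2+t^3|\eta|^2\big).
$$
Hence $e^{c_0(t|\xi|^2+t^3|\eta|^2)}|\hat f(t,\eta,\xi)|\le|\hat
f_0(\eta,\xi_t)|$. Since $d\xi=e^{dt}d\xi_t$, the right side has $L^2$ norm
$e^{dt/2}\|\hat f_0\|$. \fin

\section{The linear inhomogeneous Landau model}\label{s4}

The transport term in \eqref{LL} does not preserve the spheres in $\xi$, so
we integrate $|\hat g|^2$ against a weight instead. We use the phase of
\cite{MX2}, a smooth version of the one in \cite{MX}:
$$
\phi(t,\eta,\xi)=c\int_0^t\la\xi+s\eta\ra\,ds,\qquad
c=\frac1{1+(\kappa+2d)T_0}.
$$
Differentiation under the integral gives, for $0\le t\le T_0$,
\begin{equation}\label{phase}
\phi_t-\eta\cdot\nabla_\xi\phi=c\la\xi\ra,\qquad
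|\nabla_\xi\phi|\le ct\le1,\qquad 0\le\nabla_\xi^2\phi\le ct\,I .
\end{equation}

\begin{prop}\label{pr41}
For every $\eta\in\RR^d$ and $0\le t\le T_0$,
$$
\int_{\RR^d}e^{\phi}\,|\hat g(t,\eta,\xi)|^2d\xi
\le e^{(d\kappa+1)t}\int_{\RR^d}|\hat g_0(\eta,\xi)|^2d\xi .
$$
\end{prop}

\noindent{\bf Proof:} Fix $\eta$, and let $\nabla$ and $\Lambda$ act in
$\xi$. As before, the bound in $L^1_2$ shows that $u=\hat g$ is bounded with
two $\xi$-derivatives, is locally Lipschitz in $(t,\xi)$, and solves
$u_t+(\kappa\xi-\eta)\cdot\nabla u=\Lambda u-\kappa|\xi|^2u$. For
$\rho=|u|^2$ we have
$\Lambda\rho=2\re(\bar u\Lambda u)+2\sum_{j<k}|\Omega_{jk}u|^2$, and so
$$
\rho_t+(\kappa\xi-\eta)\cdot\nabla\rho\le\Lambda\rho-2\kappa|\xi|^2\rho .
$$
Let $\varepsilon>0$. The weight $W=e^{\phi-\varepsilon|\xi|^2}$ decays
rapidly in $\xi$, so we may integrate by parts:
$$
\frac d{dt}\int\rho W\,d\xi\le\int\rho\,\Big(W_t+\nabla\cdot\big((\kappa\xi-\eta)W\big)
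+\Lambda W-2\kappa|\xi|^2W\Big)d\xi=:\int\rho WH\,d\xi .
$$
The operator $\Lambda=a(\xi):\nabla^2-(d-1)\xi\cdot\nabla$ commutes with the
radial factor $e^{-\varepsilon|\xi|^2}$. By \eqref{phase} and $\kappa\ge1$,
\begin{align*}
H&=c\la\xi\ra+(\kappa-d+1)\,\xi\cdot\nabla\phi
+a(\xi):(\nabla^2\phi+\nabla\phi\otimes\nabla\phi)\\
&\qquad+d\kappa-2\varepsilon\,\xi\cdot(\kappa\xi-\eta)-2\kappa|\xi|^2\\
&\le c\big(1+(\kappa+2d)t\big)\la\xi\ra^2+d\kappa+\varepsilon|\eta|^2-2\kappa|\xi|^2
\ \le\ d\kappa+1+\varepsilon|\eta|^2 .
\end{align*}
Apply Gronwall's lemma, and let $\varepsilon\to0$ by monotone convergence.
\fin

\noindent{\bf End of proof of Theorem \ref{th3}:} For $t>0$ and
$(\eta,\xi)\ne0$, \eqref{quad} gives
$$
\phi\ge\frac c{|\xi|+t|\eta|}\int_0^t|\xi+s\eta|^2ds
\ge\frac c{32}\big(t|\xi|+t^2|\eta|\big)=2c_0\big(t|\xi|+t^2|\eta|\big).
$$
It remains to integrate the inequality of Proposition \ref{pr41} in $\eta$.
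\fin

\section{The growth factor}\label{s5}

We finally prove Proposition \ref{pr1}. Given Theorem \ref{th1}, this is a
question about the unweighted norm $\|f(t)\|$. Let $\omega_d$ be the volume
of the unit ball, and let $j_\nu$ be the first positive zero of the Bessel
function $J_\nu$. We need the values \cite{AS}
$$
j_{3/2}=4.493\ldots,\qquad j_2=5.135\ldots,\qquad j_{5/2}=5.763\ldots,
$$
and Nash's inequality with the constant of Carlen and Loss \cite{CL} (see
also \cite{BDS}): for $h\in H^1\cap L^1(\RR^d)$,
\begin{equation}\label{nash}
\|\nabla h\|^2\,\|h\|_{L^1}^{4/d}\ge N_d\,\|h\|^{2+4/d},\qquad
N_d=\frac{d\,j_{d/2}^2}{d+2}\Big(\frac{2\omega_d}{d+2}\Big)^{2/d}.
\end{equation}

\noindent{\bf Proof of (i):} Here $M=1$ and $\kappa=d-1$, so the case $d=2$
is Theorem \ref{th1}. Let $3\le d\le5$ and $V=0$, and let $B,P$ be as in
Section \ref{s2}. For $t>0$, \eqref{nash} applied to $h(w)=f(t,B^{1/2}w)$
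gives
$$
\int B\nabla f\cdot\nabla f\,dv\ge N_d(\det B)^{1/d}\|f\|^{2+4/d}.
$$
We bound $\|f\|$ from below by a classical argument of Carlson type. With
$q=d+4-P^{-1}v\cdot v$,
$$
16=\Big(\int qf\,dv\Big)^2\le\|q_+\|^2\|f\|^2
=\frac{8\omega_d(d+4)^{1+d/2}}{d+2}\,(\det P)^{1/2}\|f\|^2 .
$$
Each eigenvalue of $B$ is a sum of $d-1$ eigenvalues of $P$, so
$\det B\ge\kappa^d\det P$ by the inequality of arithmetic and geometric
means. These three bounds give
$$
\int B\nabla f\cdot\nabla f\,dv\ge\kappa K_d\|f\|^2,\qquad
K_d=\frac{d\,j_{d/2}^2}{(d+2)(d+4)}\Big(\frac4{d+4}\Big)^{2/d}.
$$
Put $y(t)=e^{-d\kappa t}\|f(t)\|^2=(2\pi)^{-d}\int_0^\infty
m(t,e^{\kappa t}r)r^{d-1}dr$. Integrating the first inequality of
\eqref{key} along the curves $\tau\mapsto(\tau,e^{\kappa\tau}r)$, and then
against $r^{d-1}dr$, we get
$$
y(t)+2\kappa K_d\int_s^ty(\tau)\,d\tau\le y(s),\qquad 0\le s<t<T .
$$
Hence $\|f(t)\|\le e^{\gamma t}\|f_0\|$ with $\gamma=(d-1)(\frac d2-K_d)$.
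Since $K_3>1.19$, $K_4>1.55$ and $K_5>1.90$, we have $\gamma<d/2$ in all
three cases. For $0<\theta<1$, H\"older's inequality in $\xi$ and
\eqref{main} give
$$
\|e^{-\theta\sigma(t)\Delta}f(t)\|
\le\|f(t)\|^{1-\theta}\|e^{-\sigma(t)\Delta}f(t)\|^\theta
\le e^{((1-\theta)\gamma+\theta d\kappa/2)t}\|f_0\| .
$$
For small $\theta$ this implies \eqref{printed}, with
$c_0=\theta\sigma(T_0)/T_0$. \fin

\noindent{\bf Proof of (ii):} Let $f_0\ge0$ be the first Dirichlet
eigenfunction of the unit ball, extended by zero and normalized to have mass
$M$. It is radial, with eigenvalue $j^2$, where $j=j_{d/2-1}$. Green's
formula gives $j^2\int(1-|v|^2)f_0=2dM$. Therefore
$$
E:=\int|v|^2f_0\,dv=M\Big(1-\frac{2d}{j^2}\Big),\qquad
\lambda=\frac{d-1}d\,E=\kappa\Big(\frac1d-\frac2{j^2}\Big).
$$
Define $f$ by $\hat f(t,\xi)=e^{-\sigma(t)|\xi|^2}\hat f_0(e^{-\kappa t}\xi)$.
This function is radial, is positive for $t>0$, and solves
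$f_t=\lambda\Delta f+\kappa\nabla\cdot(vf)$. Its mass is $M$, and
$\int|v|^2f\,dv=e^{-2\kappa t}E+2dM\sigma(t)=E$. Thus
$\bar a=Ma+\lambda I$, $\bar b=-\kappa v$ and $\Lambda f=0$, so $f$ solves
\eqref{landau}. It is bounded in $L^2\cap L^1_2$ on bounded time intervals.
Since $\|\nabla f_0\|^2=j^2\|f_0\|^2$, the formula for $\hat f$ gives
$$
\Gamma:=\frac d{dt}\log\|f(t)\|\Big|_{t=0^+}=\frac{d\kappa}2-\lambda j^2
=(d-1)M\Big(\frac d2+2-\frac{j^2}d\Big).
$$
It is enough to show that $\Gamma>d/2$.

The function $1-|v|^2$ has Rayleigh quotient $d(d+4)/2$ on the ball, and is
not an eigenfunction. So $j^2<d(d+4)/2$, and $\Gamma>d/2$ for large $M$ in
every dimension.

Now let $M=1$. The values of $j_2$ and $j_{5/2}$ give $\Gamma>3.01$ for
$d=6$ and $\Gamma>4.5$ for $d=7$. For $d\ge8$, the Rayleigh quotient of
$(1-|v|^2)^2$ gives $j^2\le d(d+8)/3$, whence
$\Gamma\ge(d-1)(d-4)/6>d/2$.

The derivative of $\log\|f(t)\|$ is continuous up to $t=0$, because
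$f_0\in H^1$. Starting from $f(t_1)$ with $t_1>0$ small, we thus also obtain
examples with strictly positive initial data. \fin

\end{document}
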